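\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\title{Stabilization of an extra dimension with positive-tension branes by a Casimir force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the radion of a five-dimensional spacetime with 3-branes, a bulk cosmological constant and
the Casimir stress of $N\gg1$ conformally coupled scalar fields. We derive its potential and its kinetic
term, including the quantum part, to all orders in the back-reaction. For conformally invariant boundary
conditions the potential has a minimum if and only if the force is repulsive. An instability previously
reported for a repulsive force does not appear in this potential. We then give the scalars a mass term on
one brane. The known cosh-type geometries, which need an attractive force and contain no negative
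tension, remain exact solutions. We find the exact range of the brane mass in which they are minima, and
show that the radion can have a positive kinetic term and a positive mass squared for every ratio of warp
factors, with one or two positive-tension branes. For weak warping the construction is under perturbative
control. For strong warping the curvature reaches the species scale, and our statements are restricted to
the effective action of the radion.
\end{abstract}

\maketitle

\section{Introduction}

A warped extra dimension can generate the hierarchy between the Planck and weak scales \cite{RS}, and a
classical bulk scalar can fix its size \cite{GW}. The price is a brane of negative tension. For flat branes in
five dimensions this cannot be avoided with matter that obeys the null energy condition \cite{KOP,GKL},
although it can in six dimensions \cite{LMW}. The Casimir stress violates this condition, which makes it a
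natural candidate for supporting a fifth dimension with positive tensions only.

The Casimir force between branes was studied in Refs.~\cite{FH,GPT}. Mukohyama \cite{Muko} and Hofmann,
Kanti and Pospelov \cite{HKP} solved the semiclassical Einstein equations exactly for conformal bulk
fields. A repulsive force gives a sinh-type warp factor and needs a negative tension. An attractive force
gives a cosh-type warp factor, which admits one or two positive-tension branes and an arbitrarily large
hierarchy. The dimensional reduction of Ref.~\cite{HKP} indicated that all cosh-type solutions are
unstable, and that the sinh-type solutions are unstable when a brane is close to the singularity. The
stabilization of positive-tension branes was left there as an open question. A second question was raised
in Ref.~\cite{Muko}: when the Casimir stress shapes the geometry, its contribution to the radion kinetic
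term cannot be neglected.

Later work obtained minima by introducing further scales. Pont\'on and Poppitz \cite{PP} used bulk masses
and brane-localized terms, and neglected the warping. Garriga and Pomarol \cite{GP} obtained a stable
hierarchy from bulk gauge fields in the Randall--Sundrum background. Closest to our model is the work of
Saharian and Setare \cite{SS}, based on Ref.~\cite{RomeoS}. They showed that the force due to a conformal
scalar with Robin boundary conditions can change sign, and found an equilibrium at its zero in a fixed
anti-de Sitter bulk. In both of these warped models one brane still has negative tension. To our knowledge,
the cosh-type geometries have not been stabilized by a Casimir force.

In this paper we show that they can be, by the same conformal scalars that support them. The only new
ingredient is a mass term on one brane. It leaves the bulk stress traceless, so that the back-reaction can
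still be treated exactly, but it changes the dependence of the force on the distance. Stability is then
decided by the logarithmic slope of the force and not by its sign alone.

In Section II we compute the effective action of the scalars and find the static solutions. In Section III we
derive the exact radion potential and kinetic term, Eqs.~(\ref{V2}) and (\ref{Z}), and apply them to the two
types of solution. Our main result is in Section III\,B: the potential has a minimum, and the graviton and the
radion have positive kinetic terms, for an open range of the brane mass at every ratio of warp factors. The
limitations of the analysis are collected in Section IV.

\section{One or two 3-branes in five dimensions}

\subsection{Effective action due to the Casimir effect}

We work on one fundamental domain of $S^1/Z_2$, with signature $(-,+,+,+,+)$ and action
\begin{align}
S={}&\int d^5x\sqrt{-g}\left[\frac{R_{(5)}}{2\kappa^2}-\Lambda_B-\frac12(\partial\phi)^2
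-\frac{3}{32}R_{(5)}\phi^2\right]
+\sum_{i=1,2}\int d^4x\sqrt{-h_i}\left[\frac{K}{\kappa^2}-\sigma_i\right]\nonumber\\
&-\frac12\int d^4x\sqrt{-h_1}\left(m+\frac38K\right)\phi^2 .
\label{act}
\end{align}
Here $h_i$ are the induced metrics and $K$ is the trace of the extrinsic curvature for the outward normal.
The tensions on the covering space are $\Lambda_i=2\sigma_i$. The field $\phi$ has $N$ components and
vanishes on brane 2. On brane 1 it obeys a Robin condition with mass $m\ge0$. The limits $m=0$ and
$m=\infty$ are the conformal Neumann and Dirichlet conditions. We keep the leading order in $1/N$ at fixed
$\kappa^2N$, so that graviton loops are dropped and the scalar loop is kept in full.

Consider metrics of the form
\begin{equation}
ds^2=a^2(x,z)\left[\gamma_{\mu\nu}(x)\,dx^\mu dx^\nu+dz^2\right],\qquad 0\le z\le1 ,
\label{metric}
\end{equation}
with brane 2 at $z=0$ and brane 1 at $z=1$. Other fluctuations are discussed in Section III. Since the
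coordinate width is fixed, $a$ has the dimension of length and contains the radion. We define
\begin{equation}
\rho(x)=a(x,1),\qquad \mu(x)=m\rho(x).
\end{equation}
Thus $\rho$ is the conformal distance between the branes as measured on brane 1.

The rescaled field $a^{3/2}\phi$ propagates in the product metric $\gamma+dz^2$ with Robin parameter
$\mu(x)$. We split it into a part which vanishes on both branes and the solution of the bulk equation with
a given value on brane 1. The two parts decouple, and the determinant factorizes in the usual way
\cite{BFK}. The Euclidean effective action is
\begin{equation}
W=\frac N2\,{\rm Tr}\ln\frac{\sinh\sqrt A}{\sqrt A}
+\frac N2\,{\rm Tr}\ln\left(\mu+\sqrt A\coth\sqrt A\right),\qquad A=-\nabla^2+\xi R ,
\label{W}
\end{equation}
where $\nabla$ and $R$ refer to $\gamma$. We continue the dimension of the branes to $n$ and set
$\xi=(n-1)/(4n)$, which preserves Weyl covariance. All scalar modes have masses of at least $\pi/2$ in
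the metric $\gamma$, so $W$ has a derivative expansion.

Two formulae determine this expansion to second order. With $\int_q=\int d^nq/(2\pi)^n$, the first
heat-kernel coefficient $(\frac16-\xi)R$ \cite{Vas} gives
\begin{equation}
{\rm Tr}\,\Phi(A)=\int d^nx\sqrt\gamma\int_q\left[\Phi(q^2)+\frac{n-3}{12n}\,R\,\Phi'(q^2)+\dots\right].
\label{hk}
\end{equation}
Next, let
\begin{equation}
D=\frac1{\mu+q\coth q},\qquad D_0=\frac1{\mu+q}.
\end{equation}
The term of $W$ quadratic in a fluctuation $\delta\mu$ of momentum $p$ is
$-\frac N4|\delta\mu|^2\int_qD(q)D(|q+p|)$. Expanding in $p$ and integrating by parts, one finds the gradient
term
\begin{equation}
\frac{N}{8n}\,(\partial\mu)^2\int_q(\partial_qD)^2 .
\label{grad}
\end{equation}

The divergences come from the single-brane part of $W$, in which $D$ is replaced by $D_0$. Its
non-derivative term is proportional to $\mu^n$ and renormalizes $\sigma_1$. Its two-derivative terms follow
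from Eqs.~(\ref{hk}) and (\ref{grad}) with
$\int_0^\infty dq\,q^{j-1}(q+\mu)^{-l}=\mu^{j-l}\Gamma(j)\Gamma(l-j)/\Gamma(l)$. For every $n$ they are
proportional to
\begin{equation}
\mu^{n-2}R+(n-1)(n-2)\,\mu^{n-4}(\partial\mu)^2 .
\label{check}
\end{equation}
This is the Einstein term of the induced metric $h_1=\rho^2\gamma$, as covariance requires, which checks
the relative normalization of Eqs.~(\ref{hk}) and (\ref{grad}). We absorb the single-brane part in the
brane couplings. From now on $\sigma_i$ are the renormalized tensions, and the renormalized brane Einstein
terms are set to zero.

There is no Weyl anomaly in the five-dimensional bulk. The remaining brane counterterms are at least
quadratic in the intrinsic curvature, the traceless extrinsic curvature and the bulk Weyl tensor (see
Ref.~\cite{anom} for the classification at $m=0$). On the metrics (\ref{metric}) they and the associated
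anomaly contain at least four $x$-derivatives.

What is left is finite at $n=4$:
\begin{equation}
W=\int d^4x\sqrt\gamma\left[E(\mu)-\beta(\mu)R+\frac12G(\mu)(\partial\mu)^2+\dots\right],
\end{equation}
where, with $c=N/(16\pi^2)$,
\begin{equation}
E=c\int_0^\infty\! dq\,q^3u,\qquad
\beta=\frac c{48}\int_0^\infty\! dq\,q\,u,\qquad
G=\frac c8\int_0^\infty\! dq\,q^3\left[(\partial_qD)^2-(\partial_qD_0)^2\right],
\label{EbG}
\end{equation}
\begin{equation}
u=\ln\left(1-e^{-2q}\right)+\ln\frac{D_0}{D}=\ln\left(1+\frac{q-\mu}{q+\mu}\,e^{-2q}\right).
\label{u}
\end{equation}
The function $E$ is the known Robin--Dirichlet Casimir energy \cite{RomeoS,SS}. The functions $\beta$ and
$G$ give the quantum part of the kinetic terms.\footnote{Ref.~\cite{kin} reports that conformal fields give
no second-order correction on a conformally flat background. The metrics (\ref{metric}) are not
conformally flat in general. The positivity statements of Section III\,B also hold, with a shorter proof, if
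$\beta$ and $G$ are omitted.}

Adding the gravitational terms and integrating by parts, we obtain the Lorentzian action
\begin{equation}
S=\int d^4x\sqrt{-\gamma}\left\{\frac F2R+\frac6{\kappa^2}\int_0^1\!dz\,a\,(\partial a)^2
-\frac G2(\partial\mu)^2-U\right\},
\label{S2}
\end{equation}
where
\begin{equation}
F=\frac Q{\kappa^2}+2\beta,\qquad Q=\int_0^1\!dz\,a^3,\qquad
U=\int_0^1\!dz\left(\Lambda_Ba^5-\frac6{\kappa^2}\,aa'^2\right)+\sigma_1\rho^4+\sigma_2a_2^4+E(m\rho).
\label{FU}
\end{equation}
Here $a_2=a(x,0)$ and $a'=\partial_za$. A prime on a function of one variable denotes its derivative.

\subsection{Static solutions}

Every metric with four-dimensional Poincar\'e invariance has the form (\ref{metric}) with flat $\gamma$ and
$a=a(z)$. It is a solution if $\delta U/\delta a=0$ and $U=0$, the second condition coming from the
variation of $\gamma$. The bulk equation, $6(a'^2+2aa'')+5\kappa^2\Lambda_Ba^4=0$, has the first integral
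\begin{equation}
\frac6{\kappa^2}\,aa'^2+\Lambda_Ba^5=\Pi={\rm const}.
\label{Pi}
\end{equation}
Combining the two gives the identities
\begin{equation}
\kappa^2\Lambda_Ba^5=\frac38\kappa^2\Pi-\frac32(a^2a')',\qquad
aa'^2=\frac5{48}\kappa^2\Pi+\frac14(a^2a')' .
\label{ids}
\end{equation}
In terms of the outward slopes $k_1=(a'/a^2)_{z=1}$ and $k_2=-(a'/a^2)_{z=0}$, the jump conditions are
\begin{equation}
\frac{3k_1}{\kappa^2}=\sigma_1+\frac{\mu E'}{4\rho^4},\qquad \frac{3k_2}{\kappa^2}=\sigma_2 .
\label{jump}
\end{equation}
The first includes the surface stress of the scalars. If only the bulk equation and the second jump
condition are imposed, Eqs.~(\ref{ids}) give
\begin{equation}
U=\rho^4\left(\sigma_1-\frac{3k_1}{\kappa^2}\right)-\frac\Pi4+E .
\label{Uon}
\end{equation}
With the first jump condition as well, $U=0$ becomes
\begin{equation}
\Pi=P(\mu)\equiv4E-\mu E' .
\label{cons}
\end{equation}
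The Casimir energy of a flat slab of width $L$ is $L^{-4}E(\mu L)$, so $P$ is the pressure at $L=1$.
Equation (\ref{Pi}) is then the $(zz)$ Einstein equation with $T^z_z=P/a^5$.

We shall need some properties of $P$. Replacing $e^{-2q}$ by $e^{-2qL}$ in the last form of
Eq.~(\ref{u}) and differentiating, we find
\begin{equation}
P=2c\int_0^\infty\frac{q^4(q-\mu)\,dq}{(q+\mu)e^{2q}+q-\mu},\qquad
P'=-c\int_0^\infty\frac{q^5D^2}{\sinh^2q}\,dq .
\end{equation}
For $\mu\to\infty$ the pressure tends to $-P_\infty$, where $P_\infty=\frac32\zeta_R(5)\,c$ and $\zeta_R$ is
the Riemann zeta function. Let $\langle\cdots\rangle$ denote the normalized average with weight
$q^5/\sinh^2q$. The integral of this weight is $\frac{15}2\zeta_R(5)$, and an integration by parts gives
$\langle q\coth q\rangle=3$. Therefore
\begin{equation}
P=-P_\infty f(\mu),\qquad f=1-5\langle D\rangle,\qquad f'=5\langle D^2\rangle .
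\end{equation}
From $q\coth q>1$ and Jensen's inequality,
\begin{equation}
\frac{\mu-4}{\mu+1}<f<\frac{\mu-2}{\mu+3},\qquad f'>\frac5{(\mu+3)^2}.
\label{fb}
\end{equation}
Hence $f$ has a single zero $\mu_0$, with $2<\mu_0<4$. The force is repulsive for $\mu<\mu_0$ and
attractive for $\mu>\mu_0$.

For $\Lambda_B<0$ the solutions of Eq.~(\ref{Pi}) are those of Refs.~\cite{Muko,HKP}. In the proper
coordinate, $dy=a\,dz$, they read
\begin{equation}
a=a_0\cosh^{2/5}(\omega y)\quad(\Pi<0),\qquad a=a_0\sinh^{2/5}(\omega y)\quad(\Pi>0),
\end{equation}
with $\omega^2=\frac{25}{24}\kappa^2|\Lambda_B|$ and $|\Pi|=|\Lambda_B|a_0^5$. In the cosh case we put
brane 1 at $\omega y=\zeta_1>0$ and brane 2 at $\omega y=-\zeta_2\le0$. Then
$k_i=\frac25\omega\tanh\zeta_i$, and $\int dy/a=1$ gives
\begin{equation}
a_0=\frac I\omega,\qquad I=\int_{-\zeta_2}^{\zeta_1}\frac{d\zeta}{\cosh^{2/5}\zeta}.
\end{equation}
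The condition (\ref{cons}) becomes
\begin{equation}
\kappa^2\omega^3P_\infty f(\mu)=\frac{24}{25}\,I^5 .
\label{omega}
\end{equation}

Given $\kappa$, $N$ and any $\zeta_1>0$, $\zeta_2\ge0$ and $\mu>\mu_0$, this equation determines $\omega$.
It therefore fixes $\Lambda_B$, $\rho$ and $m=\mu/\rho$, and the tensions follow from Eq.~(\ref{jump}).
Since $\partial_\mu u=D-D_0<0$, we have $E'<0$, and so
\begin{equation}
\sigma_1>\frac{3k_1}{\kappa^2}>0,\qquad \sigma_2\ge0 .
\end{equation}
Brane 1 has positive tension whether or not the surface stress of the scalars is counted as part of it. For
$\zeta_2>0$ there are two positive-tension branes. For $\zeta_2=0$ the second fixed point carries no
stress, and we recover the single-brane configuration of Ref.~\cite{HKP}. The ratio of warp factors,
$\rho/a_2=(\cosh\zeta_1/\cosh\zeta_2)^{2/5}$, is unbounded.

\section{Potential and kinetic term of the radion}

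We now reduce the theory to the fields $\gamma_{\mu\nu}(x)$ and $\rho(x)$. The reduction holds for any
$\Lambda_B$, any $\sigma_2$ and any functions $E$, $\beta$ and $G$. We assume $k_1\ge0$ and define
\begin{equation}
\nu=1+k_1\rho\ge1 .
\end{equation}

Let us first see why the metrics (\ref{metric}) suffice. Write a general perturbation as
$a^2(\eta_{MN}+H_{MN})$. A diffeomorphism $\epsilon_\mu$ removes $H_{\mu z}$. Making
$H_{zz}-\frac14H^\mu_\mu$ independent of $z$ then requires solving
$\epsilon_z''+\frac14\Box\epsilon_z={\rm source}$, with $\epsilon_z=0$ on the branes. This is possible when
the eigenvalue of $\Box$ is below $4\pi^2$. Besides $\delta a$ and $\delta\gamma_{\mu\nu}$, there remains a
traceless tensor $t_{\mu\nu}(x,z)$ which vanishes on brane 1 and describes the Kaluza--Klein gravitons. By
four-dimensional covariance it mixes with the other fields only through terms with at least two
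$x$-derivatives. Eliminating it therefore changes the action at fourth order in derivatives.

This step assumes, as any reduction to the radion does, that the quadratic action of $t_{\mu\nu}$ is
invertible at zero momentum, that is, that no Kaluza--Klein graviton is massless. This is guaranteed when
the scalar loop is a small perturbation. At strong back-reaction it is an assumption.

Next we eliminate $a(x,z)$ at fixed $\rho(x)$. If $a(z)$ is a static solution, then
\begin{equation}
a_\lambda(z)=e^\lambda a(e^\lambda z)
\label{fam}
\end{equation}
solves the bulk equation and the jump condition on brane 2 for all small $\lambda$. It describes a
displacement of brane 1 in the same bulk geometry. Denoting $d/d\lambda$ at $\lambda=0$ by a dot, we have
\begin{equation}
\dot a=a+za',\qquad\dot\rho=\nu\rho,\qquad\dot\Pi=5\Pi .
\label{dots}
\end{equation}
The linearized bulk equation with the condition on brane 2 has a one-dimensional space of solutions, which
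is spanned by $\dot a$. Since $\dot\rho\neq0$, the functional $U$ has no zero mode at fixed $\rho$. The
deviation of $a(x,z)$ from $a_{\lambda(x)}(z)$ is then of second order in derivatives, and it too enters the
action at fourth order. Inserting $a_{\lambda(x)}$ in Eq.~(\ref{S2}) thus gives the complete two-derivative
action for small fluctuations, with no expansion in $\kappa^2N$. The device of leaving a jump condition
unimposed is familiar from classical models \cite{dilaton}.

The potential per unit volume of brane 1 is $V(\rho)=U/\rho^4$. Along the family (\ref{fam}) only the
boundary term at $z=1$ contributes to the variation of $U$, so that
$dU/d\rho=4\rho^3(\sigma_1-3k_1/\kappa^2)+mE'$. Together with Eq.~(\ref{Uon}) this gives
\begin{equation}
V'(\rho)=\frac{\Pi(\rho)-P(m\rho)}{\rho^5}.
\label{V1}
\end{equation}
The force on the radion is the difference between the pressure which the scalars supply and the pressure
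which the geometry needs. At a static solution $V=V'=0$, and Eq.~(\ref{dots}) yields
\begin{equation}
V''=\frac1{\rho^6}\left(\frac{5P}\nu-\mu P'\right).
\label{V2}
\end{equation}

We turn to the kinetic term. Using $\int_0^1za^2a'\,dz=(\rho^3-Q)/3$ and the second of
Eqs.~(\ref{ids}), we find
\begin{equation}
\dot F=\frac{2Q+\rho^3}{\kappa^2}+2\nu\mu\beta',\qquad
J\equiv\int_0^1\!dz\,a\dot a^2=\frac{Q+\rho^3}2+\frac{k_1\rho^4}4+\frac{5\kappa^2P}{144}.
\label{FJ}
\end{equation}
The transformation $\gamma_{\mu\nu}\to[F(0)/F(\lambda)]\gamma_{\mu\nu}$ to the Einstein frame leaves
$\ddot U$ unchanged, because $U=\dot U=0$. The quadratic Lagrangian of the radion becomes
$-\frac12Z(\partial\lambda)^2-\frac12\ddot U\lambda^2$, with
\begin{equation}
Z=\frac{3\dot F^2}{2F}-\frac{12J}{\kappa^2}+\nu^2\mu^2G .
\end{equation}
We write $\dot F^2=(\dot F-2\nu F)^2+4\nu F\dot F-4\nu^2F^2$ and insert Eq.~(\ref{FJ}). The result is
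\begin{equation}
Z=\frac{3(\dot F-2\nu F)^2}{2F}+\frac{3k_1\rho^2}{\kappa^2}\left(\rho^2-2k_1Q\right)-\frac{5P}{12}+\nu^2Y,
\qquad Y\equiv12(\mu\beta'-\beta)+\mu^2G .
\label{Z}
\end{equation}
Since $\ddot U=\nu^2\rho^6V''$, the radion mass measured on brane 1 is
\begin{equation}
m_r^2=\frac{\nu\,(5P-\nu\mu P')}{\rho^2Z}.
\label{mass}
\end{equation}
The coefficients $F$, $Z$ and $V''$ are exact in the back-reaction. Equation (\ref{mass}) gives the position
of the radion pole when the radion is light compared with the modes which have been eliminated. The radion
is stabilized, and neither it nor the massless graviton is a ghost, if
\begin{equation}
V''>0,\qquad F>0,\qquad Z>0 .
\label{three}
\end{equation}

\subsection{Conformal boundary conditions and the sinh-type solution}

For conformally invariant boundary conditions $P$ is a constant, and Eq.~(\ref{V2}) reduces to
\begin{equation}
V''=\frac{5P}{(1+k_1\rho)\,\rho^6}.
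\end{equation}
The potential has a minimum if and only if the force is repulsive, for every $\Lambda_B$ and every position
of the second brane. This confirms that the cosh-type solutions of Ref.~\cite{HKP} are maxima. It also shows
that the radion never passes through zero mass on the sinh-type branch.

The change of sign found near the singularity in Ref.~\cite{HKP} has the following origin. The potential
used there is $2U/\rho^4$, evaluated on configurations in which the distances of both branes from the
singularity are rescaled together. These configurations violate the jump condition on brane 2 at first
order. As the gradient term in $U$ is negative, the second derivative along such a path need not have the
sign of $V''$. We make no claim about the full spectrum close to the singularity, where the derivative
expansion fails.

Far from the singularity the two treatments agree. For large warping and weak back-reaction one has
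$\rho^2-2k_1Q\simeq a_2^2$, $Z\simeq3k_1\rho^2a_2^2/\kappa^2$ and
$P/a_2^5\simeq4|\Lambda_B|e^{-2\omega y_2}$, where $y_2$ is the distance of brane 2 from the singularity.
Equation (\ref{mass}) then gives $m_r^2\simeq\frac{32}5\omega^2(a_2/\rho)^3e^{-2\omega y_2}$, which is the
result of Ref.~\cite{HKP}.

\subsection{Cosh-type solutions with a brane mass}

We fix $\zeta_1>0$ and $\zeta_2\ge0$ and consider the solutions of Section II\,B as functions of
$\mu>\mu_0$. The number
\begin{equation}
\nu=1+\frac25\,I\cosh^{2/5}\!\zeta_1\,\tanh\zeta_1
\end{equation}
does not depend on $\mu$. We examine the three conditions (\ref{three}) in turn.

\emph{The potential.} In terms of the logarithmic slope $\chi=\mu f'/f$, Eq.~(\ref{V2}) reads
\begin{equation}
V''=\frac{|P|}{\rho^6}\left(\chi-\frac5\nu\right).
\end{equation}
The slope diverges as $\mu\to\mu_0$ and behaves as $5/\mu$ for $\mu\to\infty$. By Eq.~(\ref{fb}),
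\begin{equation}
\chi>\frac{5\mu}{(\mu+3)(\mu-2)}.
\label{chib}
\end{equation}
It is also strictly decreasing. Indeed, $\langle D^3\rangle\ge\langle D^2\rangle\langle D\rangle$ and
$\langle D\rangle>1/(\mu+3)$, so that
\begin{equation}
\frac{d\ln\chi}{d\ln\mu}=1-2\mu\frac{\langle D^3\rangle}{\langle D^2\rangle}-\chi
<\frac1{\mu+3}\left(3-\mu-\frac{5\mu}{\mu-2}\right)<0 .
\end{equation}
There is therefore a unique $\mu_*$ with $\chi(\mu_*)=5/\nu$, and Eq.~(\ref{chib}) bounds it from below:
\begin{equation}
V''>0\ \Longleftrightarrow\ \mu_0<\mu<\mu_*,\qquad\qquad\mu_*-\frac6{\mu_*}>k_1\rho .
\label{window}
\end{equation}
Every cosh-type geometry is thus a local minimum for a non-empty range of $\mu$. In particular, every
cosh-type solution with $m\le k_1$ is a minimum.

For the kinetic terms we restrict ourselves to
\begin{equation}
0\le\zeta_2\le\frac13,\qquad\text{with either}\quad\mu=\mu_*\quad\text{or}\quad\mu\ge5 ,
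\label{range}
\end{equation}
and leave $\zeta_1$ arbitrary. Let $\Sigma(\zeta)=\int_0^\zeta\cosh^{4/5}\!\zeta'\,d\zeta'$ and
$\Sigma_{12}=\Sigma(\zeta_1)+\Sigma(\zeta_2)$, so that $Q=a_0^2\Sigma_{12}/\omega$.

\emph{The Planck mass.} From $u>\ln(1-e^{-2q})$ we have $\beta>-c\,\zeta_R(3)/192$. With
Eq.~(\ref{omega}) this gives
\begin{equation}
\frac F{P_\infty}>\frac{25}{24}\,f\,\frac{\Sigma_{12}}{I^3}-\frac{\zeta_R(3)}{144\,\zeta_R(5)} .
\label{Fb}
\end{equation}
If $\mu\ge5$, Eq.~(\ref{fb}) gives $f>1/6$. If $\mu=\mu_*<5$, then
$f=\nu\mu f'/5>\mu/(\mu+3)^2>5/64$, where we used $2<\mu<5$. In both cases $f>5/64$.

Furthermore $\Sigma_{12}/I^3\ge1/9$. For $I\le3$ this follows from $\Sigma_{12}\ge I$. For $I>3$ we must have
$\zeta_1>8/3$, and $\cosh\zeta>e^\zeta/2$ then gives $\Sigma_{12}>5.3$. On the other hand
\begin{equation}
I<\frac13+\frac{\sqrt\pi\,\Gamma(1/5)}{2\,\Gamma(7/10)}<3.47 ,
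\end{equation}
and $5.3/3.47^3>1/9$. The first term in Eq.~(\ref{Fb}) therefore exceeds $0.0090$, while the second is
smaller than $0.0081$. Hence $F>0$.

\emph{The radion kinetic term.} The first term of Eq.~(\ref{Z}) is now non-negative, and the third is
positive because $P<0$. The second has the sign of
\begin{equation}
\rho^2-2k_1Q=\frac45a_0^2\tanh\zeta_1\left[B(\zeta_1)-\Sigma(\zeta_2)\right],\qquad
B(\zeta)=\frac54\cosh^{4/5}\!\zeta\,\coth\zeta-\Sigma(\zeta).
\label{B}
\end{equation}
One has $B'=-\frac54\cosh^{4/5}\!\zeta/\sinh^2\zeta<0$. The identity
$\Sigma(\zeta)=\frac54\cosh^{4/5}\!\zeta\,\tanh\zeta-\frac14\int_0^\zeta\cosh^{-6/5}\!\zeta'\,d\zeta'$
gives the limit of $B$ at infinity, and so
\begin{equation}
B(\zeta_1)>B_\infty=\frac{\sqrt\pi\,\Gamma(3/5)}{8\,\Gamma(11/10)}=0.346\ldots
\end{equation}
Since $\Sigma(\zeta_2)\le\sinh\frac13<0.340$, the second term is positive.

It remains to bound the quantum term $Y$. Let $b=2q/(e^{2q}-1)$ and $\Delta=D_0-D$. As $q\coth q=q+b$,
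\begin{equation}
0<\Delta<\frac b{(\mu+q)^2},\qquad u<\ln\left(1-e^{-2q}\right)+\frac b{\mu+q},\qquad
\partial_\mu u=-\Delta .
\label{Db}
\end{equation}
In $G$ we write $(\partial_qD)^2-(\partial_qD_0)^2=(\partial_q\Delta)^2+2\,\partial_q\Delta/(\mu+q)^2$, drop
the square and integrate by parts:
\begin{equation}
G>-\frac c4\int_0^\infty dq\,\frac{q^2(3\mu+q)}{(\mu+q)^3}\,\Delta .
\end{equation}
Using Eq.~(\ref{Db}) and $-\int_0^\infty q\ln(1-e^{-2q})\,dq=\frac12\int_0^\infty qb\,dq=\frac14\zeta_R(3)$,
we obtain
\begin{equation}
Y>\frac c4\int_0^\infty dq\,q\,b\left[\frac12-\frac1{\mu+q}-\frac\mu{(\mu+q)^2}
-\frac{\mu^2q\,(3\mu+q)}{(\mu+q)^5}\right].
\end{equation}
With $w=q/(\mu+q)$, the three subtracted terms add up to
\begin{equation}
\frac{(1-w)+(1-w)^2+w(3-2w)(1-w)^3}{\mu}\le\frac{2-w^2}\mu\le\frac2\mu ,
\end{equation}
where we replaced $(1-w)^3$ by $1$. It follows that
\begin{equation}
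Y>\frac{c\,\zeta_R(3)}{16}\left(1-\frac4\mu\right).
\label{Yb}
\end{equation}
This proves $Z>0$ in the range (\ref{range}) whenever $\mu\ge4$.

The only case left is $2<\mu=\mu_*<4$. There $\nu=5/\chi$, and the last two terms of Eq.~(\ref{Z}) equal
$\nu^2(|P|\chi^2/60+Y)$. By Eq.~(\ref{fb}),
\begin{equation}
\frac{|P|\chi^2}{60}=\frac{P_\infty\mu^2f'^2}{60f}>\frac{5c\,\zeta_R(5)}8\,\frac{\mu^2}{(\mu+3)^3(\mu-2)} .
\end{equation}
Comparing with Eq.~(\ref{Yb}), we see that the sum is positive if
\begin{equation}
T(\mu)\equiv(4-\mu)(\mu-2)\left(1+\frac3\mu\right)^3<\frac{10\,\zeta_R(5)}{\zeta_R(3)}=8.62\ldots
\label{T}
\end{equation}
On $2<\mu<4$ we have $(\ln T)''<-(4-\mu)^{-2}-(\mu-2)^{-2}+3/\mu^2<-5/4$. At $\mu=11/4$ one finds
$T=\frac{15}{16}(\frac{23}{11})^3<8.57$ and
$|(\ln T)'|=|\frac43-\frac45+\frac{12}{23}-\frac{12}{11}|<0.04$. Taylor's theorem then gives
$T<8.57\exp(0.04^2/2.5)<8.58$ on the whole interval. This proves Eq.~(\ref{T}), and $Z>0$ throughout the
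range (\ref{range}).

Since $F$ and $Z$ are continuous in $\mu$, they remain positive in a neighborhood of $\mu_*$. Together with
Eq.~(\ref{window}), this gives our main result.

\medskip
\emph{For every $\zeta_1>0$ and $0\le\zeta_2\le1/3$, there is an open interval of $\mu$, with upper end
$\mu_*$, in which the exact cosh-type solution has $\sigma_1>0$ and $\sigma_2\ge0$ and satisfies all three
conditions (\ref{three}). The mass squared (\ref{mass}) is positive there and tends to zero as
$\mu\to\mu_*$. If $k_1\rho\ge5$, the three conditions also hold on the whole range $5\le\mu\le k_1\rho$.}
\medskip

The result covers every ratio $\rho/a_2\ge1$. Because the radion can be made arbitrarily light, each of these
geometries has a range of $\mu$ in which the two-derivative action determines its mass. We now give the mass
in two limits in which no tuning to $\mu_*$ is needed.

{\bf (A) Weak warping.} Let $\zeta_1,\zeta_2\to0$ at fixed $\mu$. Equation (\ref{omega}) gives
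$\kappa^2|P|/\rho^3\simeq\frac{24}{25}I^2\to0$, so the scalar loop is a small perturbation. We have
$\nu\simeq1$, $F\simeq\rho^3/\kappa^2$ and $Z\simeq\frac32F$, and therefore
\begin{equation}
m_r^2\simeq\frac{16}{25}\,\omega^2\left[\chi(\mu)-5\right].
\end{equation}
For $\chi=0$ this reproduces the value $-16\omega^2/5$ of Ref.~\cite{HKP}. It is positive between $\mu_0$
and the root of $\chi=5$. In this limit the minimum results from short-distance repulsion and
long-distance attraction, as in Refs.~\cite{PP,SS}. The size is $\rho\sim1/m$, and $m_r\rho\ll1$. The
Kaluza--Klein gravitons have masses close to the multiples of $\pi/\rho$, and the scalars have masses above
$\pi/(2\rho)$. The solution is thus perturbatively stable at all scales well below the cutoff
$(\kappa^2N)^{-1/3}\gg1/\rho$.

{\bf (B) Strong warping.} Let $\zeta_1\gg1$ and $\mu\gg1$ at fixed $\zeta_2$. Then $\nu\simeq k_1\rho$,
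$\chi\simeq5/\mu$ and $Y\simeq c\,\zeta_R(3)/16$. The second and fourth terms of Eq.~(\ref{Z}) grow as
$\nu^2$, while the other two stay bounded. With Eqs.~(\ref{omega}) and (\ref{B}) we find
$Z\simeq\nu^2P_\infty{\cal N}$ and
\begin{equation}
m_r^2\simeq\frac5{{\cal N}\rho^3}\left(\frac1m-\frac1{k_1}\right),\qquad
{\cal N}=\frac{25\left[B_\infty-\Sigma(\zeta_2)\right]}{4I^3}+\frac{\zeta_R(3)}{24\,\zeta_R(5)} .
\label{strong}
\end{equation}
The condition for a minimum becomes simply $m<k_1$. The radion is not a ghost as long as ${\cal N}>0$, which
extends the range $\zeta_2\le1/3$ and sets an upper limit on the tension of the second brane.

For a single brane $I\simeq3.13$ and ${\cal N}\simeq0.070+0.048$. The second number is the quantum part of
the kinetic term. It is comparable with the classical part, as anticipated in Ref.~\cite{Muko}, and it has
the same sign. For $m\ll k_1$ we obtain $m_r\simeq6.5\,\mu^{-1/2}/\rho$. If the warping accounts for the
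gauge hierarchy, $1/\rho$ is of order a TeV. The radion mass is then suppressed relative to this scale only by
$\mu^{-1/2}$, and not by a power of $M_W/M_P$ as it is for conformal boundary conditions \cite{GPT,HKP}.

\section{Conclusions}

With conformal boundary conditions, the sign of the Casimir pressure controls both the geometry and its
stability. A compactification with positive tensions needs attraction, and a minimum of the potential needs
repulsion. We showed that this holds to all orders in the back-reaction. A mass term on one brane separates
the two requirements. The geometry still depends only on the pressure, whereas the curvature (\ref{V2}) of
the potential depends on its slope as well. As a result, the configurations of Refs.~\cite{Muko,HKP} with one
or two positive-tension branes become local minima, and they can have a ghost-free radion for any ratio of
warp factors. This answers the question left open in Ref.~\cite{HKP} at the level at which it was posed, that
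of the effective action of the radion.

Two limitations should be stressed. First, strong warping requires $I$ of order one, and
Eq.~(\ref{omega}) then places the curvature at the species scale, up to numerical loop factors. This is a
property of the cosh-type background, with or without the brane mass, and it agrees with the obstruction to
Poincar\'e-invariant wormholes found in Ref.~\cite{Freivogel}. In this regime our results are statements about
the large-$N$ theory (\ref{act}). We have assumed that its Kaluza--Klein gravitons are not massless, we have
not shown that they are stable, and higher-curvature terms could matter. Stability of the whole spectrum
below the cutoff is established only for weak warping.

Second, the hierarchy is stabilized but not explained. A large $\rho=\mu/m$ requires either a small brane
mass or a value of $\kappa^2N\omega^3$ close to the one given by Eq.~(\ref{omega}) at $\mu=\infty$. The
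four-dimensional cosmological constant is tuned to zero, as usual, through $\sigma_1$. It would be
interesting to replace the brane mass by a logarithmically running coupling, along the lines of
Ref.~\cite{GP}. Equations (\ref{V2}) and (\ref{Z}) apply to any such interaction on brane 1 which leaves the
bulk conformal and admits a derivative expansion.

\end{document}
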